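\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sv}{\mathsf v}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\ov}{\overline}
\newcommand{\ls}{\lesssim}
\newcommand{\lo}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Time-Periodic Motions of a Spring-Mounted Cylinder\\ in an Oscillating Stream of Arbitrary Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid cylinder is held by an undamped spring in a plane, unbounded Navier--Stokes liquid whose far-field velocity is time-periodic with zero average. We prove that the coupled system has a time-periodic motion that attains this velocity uniformly at spatial infinity. Amplitude and frequency are arbitrary, and nothing is assumed about the mean force on the cylinder. The data need only have one mirror symmetry, possibly combined with a shift by half a period, so that in-line, transverse and figure-eight oscillations are all covered. In two dimensions the energy estimate does not control the velocity at infinity. We recover the limit by showing that a residual current would force the mean vorticity to have one sign in a half-plane, and that this sign is incompatible with the current. The key step is to prove that the oscillation, although it decays only algebraically, preserves this sign beyond all algebraic orders.
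\end{abstract}

\tableofcontents

\section*{Introduction}

A structure in a time-periodic flow may be expected to resonate when the frequency of the flow meets one of its natural frequencies. Bonheure and Galdi \cite{BG} examined this expectation for a three-dimensional rigid body on an undamped spring in a Navier--Stokes liquid. They found a periodic motion at every amplitude and every frequency. Rotation was later included in \cite{BGP}, and an oscillator driven by a small periodic flow rate is studied in \cite{MM}.

The usual model of flow-induced vibration, however, is a cylinder, and hence a plane flow. Here one meets an obstacle that goes back to Leray \cite{Le}. A bound on the Dirichlet integral does not control the velocity at large distance. A limit of approximating solutions may therefore approach the wrong velocity at infinity, and then it does not solve the problem that was posed.

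For steady flows with finite Dirichlet integral, Gilbarg and Weinberger \cite{GW}, Amick \cite{Am}, and Korobkov, Pileckas and Russo \cite{KPR} proved that \emph{some} limit exists. A prescribed zero limit has been obtained for large data with two axes of symmetry \cite{PR}, and in the whole plane for forces with zero resultant \cite{GKR}. In both cases the net force on the liquid vanishes. When it does not, formal and numerical evidence points to a jet with the slow decay $|x|^{-1/3}$ \cite{GuW}, which is not a perturbation of a Stokes flow. For time-periodic flow, Galdi \cite{Ga} treats small data with nonzero mean velocity, where the Oseen linearization is available. A purely oscillating stream gives no such help, and it can still exert a mean force through steady streaming.

In this paper we prove the plane counterpart of the theorem of \cite{BG}, \emph{including the condition at infinity}, for oscillating streams of any size and frequency and data with a single mirror symmetry (Theorem \ref{main}). A symmetric airfoil in a harmonic transverse stream is an example. The result rests on a compactness theorem in which the body plays no role and only the \emph{time average} of the flow is symmetric (Theorem \ref{far}).

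There are two difficulties. The first is that the approximating flows may carry a uniform current over a large region and return to rest through eddies whose size tends to infinity. Such eddies have bounded Dirichlet integral, so the energy estimate does not exclude them. We exclude them by a sign argument for the mean vorticity. The second is that the mean vorticity obeys no maximum principle, because it is forced by the Reynolds stress of the oscillation. This forcing has a fixed algebraic rate of decay, whereas the sign argument needs errors smaller than every power of the distance. We resolve this by showing that the forcing is bounded pointwise by a small multiple of the mean vorticity itself, up to the size of its negative part (Lemma \ref{key}).

Several of our tools are borrowed. The slicing argument for the vorticity and the maximum principle for the total head come from \cite{GW}. The use of the axis of symmetry and the function $\Gamma$ in \eqref{Gam} come from \cite{Am}. Blow-down to Euler flows is used in \cite{GKR}, and a limiting heat equation in stream-function coordinates appears in the recent work of Zhang \cite{Zh}. The constancy of the vorticity in our last step is a form of the Prandtl--Batchelor principle \cite{Ba}.

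Two restrictions remain. We do not treat data without symmetry. Nor do we treat streams with nonzero average, a case that contains Leray's problem on steady flow past an obstacle.

Section 1 formulates the problem and Section 2 collects preliminary material. The results are stated in Subsection 3.2. We construct approximating solutions in Subsection 3.3, prove the compactness theorem in Subsections 3.4--3.7, and pass to the limit in Subsection 3.8.

\section{Formulation of the Problem}

The cross-section of the cylinder is a bounded domain $\Omega_0\subset\R^2$ of class $C^2$ with connected exterior $\Omega$. The cylinder translates without rotating, and $\delta(t)$ is its displacement. In a frame attached to it, the equations of \cite{BG} read
\begin{equation}\label{P}
\begin{aligned}
&\partial_tv+(v-\dot\delta)\cdot\nabla v=\Delta v-\nabla\mathsf p,\quad \Div v=0&&\text{in }\Omega\times\R,\\
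&v=\dot\delta\ \text{ on }\partial\Omega,\qquad \lim_{|x|\to\infty}v(x,t)=-V(t),\\
&\ddot\delta+\mathbb A\delta+\varpi\int_{\partial\Omega}\mathbb T(v,\mathsf p)\,\mathsf n=0 .
\end{aligned}
\end{equation}
Here $\mathbb T(v,\mathsf p)=\nabla v+\nabla v^\top-\mathsf p\mathbb I$, the normal $\mathsf n$ points out of $\Omega$, the stiffness matrix $\mathbb A$ is symmetric and positive definite, and $\varpi>0$. We use viscous units, so the size of $V$ plays the role of the Reynolds number.

Let $\mathsf R(x_1,x_2)=(x_1,-x_2)$, and let a bar denote the average over a period. We assume that $V\in W^{1,2}_{\rm loc}(\R)$ is $T$-periodic and that, for $t_0=0$ or for $t_0=T/2$,
\begin{equation}\label{H}
\ov V=0,\qquad \mathsf R\Omega_0=\Omega_0,\qquad \mathsf R\mathbb A=\mathbb A\mathsf R,\qquad V(t+t_0)=\mathsf RV(t).
\end{equation}
The choice $t_0=0$ allows any in-line oscillation. The choice $t_0=T/2$ allows, for instance, $V=(\alpha\sin(4\pi t/T),\beta\sin(2\pi t/T))$, and then the instantaneous flow need not be symmetric.

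\section{Preliminaries}

\subsection{Notation and Some Basic Inequalities}

We write $r=|x|$, $B_\rho=\{r<\rho\}$, $S_\rho=\partial B_\rho$, $A_\rho=\{\rho<r<2\rho\}$ and $\Pi=\{x_2>0\}$. The line $\{x_2=0\}$ is called the axis. We fix smooth radial nondecreasing cut-offs $\varphi_\rho(x)=\varphi(|x|/\rho)$, equal to $0$ on $B_\rho$ and to $1$ outside $B_{2\rho}$. Further, $\nabla^\perp=(\partial_2,-\partial_1)$, $g^\pm=\max(\pm g,0)$, and $\mathsf K$ is the Biot--Savart kernel.

Constants implied by $\ls$ never depend on the approximation parameters $\e$ and $n$ introduced below. A bound $g\ls r^{a+}$ means $g\le C_\eta r^{a+\eta}$ for every $\eta>0$.

We use Wente's inequality \cite{We} in the following form. If $u\in W^{1,2}(\R^2)^2$, then $\Delta p=2\det\nabla u$ has a continuous solution that vanishes at infinity and satisfies $\|p\|_\infty\ls\|\nabla u\|_2^2$. We also need a maximum principle whose constant does not depend on the drift.

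\begin{lemma}\label{MP}
Let $\mathcal O\subset\Pi$ be open, $u$ a locally bounded solenoidal field, and $\e\ge0$. Let $Y\in W^{1,2}_{\rm loc}(\mathcal O)$ be continuous, with $\limsup Y\le0$ on $\partial\mathcal O$ and at infinity. Suppose
\[
-\Delta Y+u\cdot\nabla Y+(\e+\vartheta)Y\le g ,
\]
where $\|x_2\vartheta\|_2$ is smaller than a suitable absolute constant. Then $Y\le C\|x_2g\|_2$, with $C$ absolute.
\end{lemma}

\begin{proof}
Let first $\vartheta=0$. Put $G=\|x_2g\|_2$, $d\nu=x_2^{-2}dx$ and $Y_k=(Y-k)^+$ for $k>0$. The drift drops out when we test with $Y_k$, so $\|\nabla Y_k\|_2^2\le G\|Y_k\|_{L^2(\nu)}$. Hardy's inequality and Sobolev's inequality on Whitney squares give
\[
\|Y_k\|_{L^2(\nu)}+\|Y_k\|_{L^8(\nu)}\ls\|\nabla Y_k\|_2 .
\]
Hence $\nu\{Y>G\}\ls1$, and $\nu\{Y>h\}\ls G^8(h-k)^{-8}\nu\{Y>k\}^3$ for $h>k$. Stampacchia's iteration gives $Y\ls G$. In general, apply this in $\{Y>0\}$ with right-hand side $|g|+|\vartheta|\sup Y^+$, and absorb the last term.
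\end{proof}

\subsection{Reformulation of the Problem}

Let $X_V$ be the primitive of $V$ with zero average, and put
\[
\sv=v+V,\qquad \chi=\delta+X_V,\qquad \xi=\dot\chi,\qquad F=\mathbb AX_V+(1-\varpi|\Omega_0|)\dot V .
\]
We extend $\sv$ by $\xi$ in $\Omega_0$. Let $\mathcal C$ be the space of smooth, compactly supported solenoidal fields $\phi$ on $\R^2$ that equal a constant $\hat\phi$ near the body. Let $(\cdot,\cdot)$ be the scalar product of $L^2(\Omega)$, and set $[\sv,\phi]=(\sv,\phi)+\varpi^{-1}\xi\cdot\hat\phi$. Subtracting $\dot V\cdot x$ from the pressure and testing \eqref{P} with $\phi\in\mathcal C$, we obtain the case $\e=0$ of
\begin{equation}\label{W}
\frac{d}{dt}[\sv,\phi]+((\sv-\xi)\cdot\nabla\sv,\phi)+(\nabla\sv,\nabla\phi)+\e(\sv,\phi)=\varpi^{-1}(F-\mathbb A\chi)\cdot\hat\phi,\qquad \dot\chi=\xi .
\end{equation}
The case $\e>0$, in which the liquid is damped, will be our approximation. The spring is never damped.

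\section{Existence of $T$-periodic Weak Solutions}

\subsection{Definition of Weak Solution}

\begin{definition}
A $T$-periodic pair $(v,\delta)$ is a \emph{weak solution} of \eqref{P} if
\begin{itemize}
\item[(i)] $\delta\in W^{1,2}_{\rm loc}(\R)$, the extended field $\sv\in L^2(0,T;W^{1,2}_{\rm loc}(\R^2))$ is solenoidal, and $\ov{\|\nabla\sv\|_2^2}<\infty$;
\item[(ii)] for every $\phi\in\mathcal C$, equation \eqref{W} with $\e=0$ holds in the sense of distributions on $\R$;
\item[(iii)] $\displaystyle\lim_{\rho\to\infty}\ \operatorname*{ess\,sup}_{|x|>\rho,\ t\in\R}|v(x,t)+V(t)|=0$.
\end{itemize}
\end{definition}

\subsection{Statement of the Main Results and Strategy of the Proof}

\begin{theorem}\label{main}
Let $T>0$ and let the data satisfy \eqref{H}. Then \eqref{P} has a $T$-periodic weak solution. Its oscillation has finite kinetic energy, $\sv-\ov\sv\in L^\infty(0,T;L^2(\R^2))$. With $\cV=\ov{|\dot V|^2}$,
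\begin{equation}\label{est}
\ov{\|\nabla v\|_2^2}\le C\cV\log(2+\cV),\qquad \max_t|\delta(t)|\le C(\cV^{1/2}+\cV)\log(2+\cV).
\end{equation}
The constant depends only on $\Omega,T,\mathbb A,\varpi$. It is locally bounded in $(T,\mathbb A,\varpi)$, also at the natural frequencies of the spring.
\end{theorem}

Condition (iii) is the main point. It comes from the following result.

\begin{theorem}\label{far}
Let $0<\e_n\le1$ and $\e_n\to0$. Let $U_n\in L^\infty(0,T;L^2(\R^2))\cap L^2(0,T;W^{1,2}(\R^2))$ be solenoidal and $T$-periodic. Suppose that, with a $T$-periodic pressure,
\[
\partial_tU_n+U_n\cdot\nabla U_n+\e_nU_n=\Delta U_n-\nabla P_n\qquad\text{for }|x|>R_0,
\]
that $\ov{U_n}(\mathsf Rx)=\mathsf R\ov{U_n}(x)$, and that
\begin{equation}\label{bd}
\sup_n\int_0^T\Big(\|\nabla U_n\|_2^2+\e_n\|U_n\|_2^2+\|U_n\|_{2,B_{R_0}}^2\Big)dt<\infty .
\end{equation}
Then every weak limit point of $\{\ov{U_n}\}$ in $W^{1,2}_{\rm loc}(\R^2)$ tends uniformly to zero at infinity.
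\end{theorem}

We first show that a limit point tends to a constant $ae_1$. If $a\ne0$, then $\ov{U_n}$ stays close to $ae_1$ up to a first radius $L_n\to\infty$. A definite amount of energy must be dissipated farther out, and the wake that carries it has the profile of a jet. It follows that the mean vorticity has one sign in $\Pi$ at large distance, up to an error smaller than every power of $1/L_n$. This makes the stream function positive at the scale $L_n$. The vorticity is then constant at that scale, and hence zero, which contradicts the definition of $L_n$.

\subsection{The Damped Problem}

\begin{lemma}\label{damp}
For $0<\e\le1$, problem \eqref{W} has a $T$-periodic solution with $\sv\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$ and
\begin{equation}\label{sym}
\sv(\mathsf Rx,t+t_0)=\mathsf R\sv(x,t),\qquad \chi(t+t_0)=\mathsf R\chi(t).
\end{equation}
It satisfies \eqref{est} and $\e\ov{\|\sv\|_2^2}+\ov{|\xi|^2}\ls\cV\log^2(2+\cV)$, uniformly in $\e$.
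\end{lemma}

\begin{proof}
Take a Galerkin basis $\{\phi_j\}\subset\mathcal C$ of fields that are even or odd under the reflection, with $\hat\phi_1=e_1$ and $\hat\phi_2=e_2$. Multiply the convective term by a parameter in $[0,1]$. Periodic solutions of the Galerkin system satisfy
\begin{equation}\label{en}
\ov{\|\nabla\sv\|_2^2}+\e\ov{\|\sv\|_{2,\Omega}^2}=\varpi^{-1}\ov{F\cdot\xi}.
\end{equation}
For fixed $\e$, the trace inequality then bounds $\sv$ in $L^2(0,T;W^{1,2})$, and hence bounds $\chi-\ov\chi$. The averages of the first two equations bound $\ov\chi$. The energy $[\sv,\sv]+\varpi^{-1}\chi\cdot\mathbb A\chi$ thus has bounded average and bounded variation, so it is bounded.

The same argument shows that the linear homogeneous system has only the trivial periodic solution. The Leray--Schauder theorem in the class \eqref{sym} gives a periodic Galerkin solution. The usual passage to the limit gives a solution of \eqref{W}. Since the dimension is two, it satisfies the energy equality, and in particular \eqref{en}.

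The Dirichlet integral alone does not bound $\xi$ in the plane, so for a uniform estimate we use the equation. Let $\rho$ be large, let $\beta$ be a radial bump of integral one supported in $A_\rho$, and put $\mathsf m(t)=\int\beta\sv$. For a unit vector $e$, the field $\phi=\beta e-\nabla\partial_e\Delta^{-1}\beta$ is solenoidal and vanishes in $B_\rho$. It satisfies $|\nabla^j\phi|\ls r^{-2-j}$ and $(\sv,\phi)=\mathsf m\cdot e$, and it is an admissible test field by density. Since $\sv-\xi=0$ on $\Omega_0$, the mean square of $\sv-\xi$ on $A_r$ is $\ls\|\nabla\sv\|_2^2\log r$. Therefore
\[
|\mathsf m-\xi|\ls(\log\rho)^{1/2}\|\nabla\sv\|_2,\qquad
|\dot{\mathsf m}+\e\mathsf m|\ls\rho^{-1/2}\|\nabla\sv\|_2^2+\|\nabla\sv\|_2 .
\]
Let $\mathcal D=\ov{\|\nabla\sv\|_2^2}$ and choose $\rho=C(1+\mathcal D)$. Then $|\mathsf m-\ov{\mathsf m}|\ls\mathcal D^{1/2}$. As $\ov\xi=0$, we get $\ov{|\xi|^2}\ls\mathcal D\log(2+\mathcal D)$. Hence both terms on the left of \eqref{en} are $\ls\cV\log(2+\cV)$. Averaging \eqref{W} with $\phi=\phi_1,\phi_2$ gives $|\ov\chi|\ls\mathcal D+\mathcal D^{1/2}+\e\ov{\|\sv\|_{2,\Omega}}$, and the estimates follow.
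\end{proof}

\subsection{Uniform Estimates at Large Distance}

Until the end of Subsection 3.7 we work under the hypotheses of Theorem \ref{far}. We drop the index $n$ and pass to subsequences without comment. Put
\[
u=\ov U=\nabla^\perp\psi,\qquad w=U-u,\qquad \zeta=\curl U,\qquad \omega=\ov\zeta=-\Delta\psi,\qquad \zeta'=\zeta-\omega,
\]
\[
\cL=-\Delta+u\cdot\nabla+\e,\qquad D(r_1,r_2)=\int_{r_1<r<r_2}|\nabla u|^2 .
\]
The functions $\psi$ and $\omega$ are odd in $x_2$. All pointwise estimates below are for $r\ge R_1$, where $R_1$ is large and independent of $n$. For fixed $n$ the solution is smooth in $x$ there.

\begin{lemma}\label{dec}
For every $j\ge0$,
\begin{gather}
|u|\ls r^{0+},\qquad |\nabla^j\zeta|\ls r^{-3/4+},\qquad \int_{|x|>r}|\nabla\omega|^2\ls r^{-1+},\label{vort}\\
\ov{|\nabla^jw|^2}\ls r^{-4},\qquad \ov{|\nabla^j\zeta'|^2}\ls r^{-11/2+}.\label{osc}
\end{gather}
For fixed $n$, $\zeta$ and its spatial derivatives decay faster than any power of $r$.
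\end{lemma}

\begin{proof}
\emph{Local regularity.} We use the local boundedness theorem of Nazarov and Ural'tseva, as stated in \cite[Theorem 1.1]{AD}. If $b\in L^2_tL^4_x$ is solenoidal, a solution of $\partial_tz+b\cdot\nabla z=\Delta z$ in a space-time cylinder is bounded on smaller cylinders by a constant times its $L^1$ norm. The constant depends only on the cylinders and the norm of $b$.

By \eqref{bd}, the mean of $U$ on a unit disc at distance $r$ is at most $k(t)(\log r)^{1/2}$, where $\ov{k^2}\ls1$. Pass to a frame that moves with this mean. In it the drift is bounded in $L^2_tW^{1,2}(B_1)$, so the theorem applies to $e^{\e t}\zeta$. Maximal regularity then bounds $\nabla\zeta$ in $L^2_tL^4$, and so the drift in $L^2_tW^{1,\infty}$. Local energy estimates for the differentiated equation give
\begin{equation}\label{loc}
\sup_t|\nabla^j\zeta(x,t)|\ls\|\zeta\|_{L^2(B_\sigma(x)\times(0,T))},\qquad \sigma=C(\log r)^{1/2}.
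\end{equation}
Where $U$ is uniformly bounded in $L^2_tW^{1,2}(B_2(x))$, no change of frame is needed and we may take $\sigma=2$. The bound on $u$ follows from \eqref{loc} and interior elliptic estimates.

\emph{The vorticity.} Testing the vorticity equation with $\varphi_r\zeta$ and using \eqref{loc}, we find
\[
\int_{|x|>2r}\ov{|\nabla\zeta|^2+\e\zeta^2}\ls r^{-1+}\int_{r/2<|x|<4r}\ov{\zeta^2}.
\]
This gives the last bound in \eqref{vort} and, by iteration, the rapid decay for fixed $n$.

Choose in $A_r$ a ring of width $C\sigma$ on which $\int\ov{\zeta^2}\ls r^{-1+}$ and $\int\ov{|\nabla\zeta|^2}\ls r^{-2+}$. Along its middle circle, the function $x\mapsto\int_{B_\sigma(x)}\ov{\zeta^2}$ has mean $\ls r^{-2+}$ and total variation $\ls r^{-3/2+}$. So $|\zeta|\ls r^{-3/4+}$ on that circle. The maximum principle extends this bound to its exterior, and \eqref{loc} extends it to derivatives.

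\emph{The oscillation.} Let $\lo{h}(x)$ be the norm of $h$ in $L^2(B_1(x)\times(0,T))$. We have
\begin{equation}\label{zp}
\partial_t\zeta'+\cL\zeta'=-\Div g,\qquad g=w\zeta-\ov{w\zeta}.
\end{equation}
Test with $\zeta'$, and then with its zero-average time primitive, each multiplied by the square of a cut-off at scale $\varrho\ll r$ around $x$. In space-time $L^2$ norms over discs centred at $x$, this gives
\[
\|\zeta'\|_{B_\varrho(x)}+\|\nabla\zeta'\|_{B_\varrho(x)}\ls r^{0+}\big(\varrho^{-1/2}\|\zeta'\|_{B_{4\varrho}(x)}+\|g\|_{B_{4\varrho}(x)}\big).
\]
Take $\varrho$ to be a small power of $r$ and iterate finitely many times. We see that $\lo w\ls r^{-\beta+}$ implies $\lo{\zeta'}+\lo{\nabla\zeta'}\ls r^{-\beta-3/4+}$.

Next, $\zeta'=\Div J$ for $r>R_1$, where $J=(\partial_t+\e)^{-1}(\nabla\zeta'-u\zeta'-g)$. The inverse is bounded on functions of zero average, uniformly in $\e$. Since $U\in L^2$, we have $\int\zeta\,dx=0$. Thus $\zeta'-\Div(\varphi_{R_1}J)$ has zero integral, is supported in a fixed disc, and is bounded in $L^2_tL^2_x$. Since $w=\mathsf K*\zeta'$ and $\nabla\mathsf K$ is a Calder\'on--Zygmund kernel,
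\[
\lo w(x)\ls r^{-2}+\int\frac{\lo{\varphi_{R_1}J}(y)}{(1+|x-y|)^2}\,dy .
\]
Starting from $\beta=0$ we obtain successively $\lo w\ls r^{-3/4+}$, $r^{-3/2+}$ and $r^{-2}$. Interior estimates for \eqref{zp} and for the div--curl system of $w$ give \eqref{osc} by induction on $j$.
\end{proof}

We now turn to the averaged equations. Put
\[
\Phi=\ov{P+\tfrac12|U|^2},\qquad p=\Phi-\tfrac12|u|^2,\qquad q=\omega+\e\psi,\qquad \mathcal R=\ov{\zeta'(-w_2,w_1)},\qquad f=\ov{w\cdot\nabla\zeta'}.
\]
By \eqref{osc}, $|\mathcal R|+|\nabla\mathcal R|+|f|\ls r^{-9/2}$. We have
\begin{gather}
\nabla\Phi+\omega\nabla\psi+\nabla^\perp q+\mathcal R=0,\qquad \cL\omega=-\Delta q+u\cdot\nabla q=-f,\label{mean}\\
\Delta p=2\det\nabla u-\Div\mathcal R,\qquad -\Delta\Phi+u\cdot\nabla\Phi=-\omega^2-\e|u|^2+\Div\mathcal R-u\cdot\mathcal R .\label{Phi}
\end{gather}
For fixed $n$, $\psi=O(r^{-1})$ and $|u|+|\nabla\Phi|=O(r^{-2})$. We normalize $\Phi$ to vanish at infinity. The analogue of Amick's function is
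\begin{equation}\label{Gam}
\Gamma=\Phi+\psi q-\tfrac12\e\psi^2,\qquad\text{for which}\qquad \nabla\Gamma=\psi\nabla q-\nabla^\perp q-\mathcal R .
\end{equation}
Finally, let
\[
\mu(\rho)=\frac1\rho\int_{\rho<r<4\rho}|\omega|+\e\rho^2+\rho^{-1/3}.
\]

\begin{lemma}\label{bern}
We have $|u|+|p|\ls1$. Moreover:
\begin{itemize}
\item[(a)] For $K\ge2$ and $r_2\le\infty$, the oscillation of $p$ on $\{Kr_1<r<r_2/K\}$ is $\ls D(r_1,r_2)+K^{-1}+r_1^{-1}$.
\item[(b)] $|\Phi|\ls\mu(\rho)$ on the axis for $r\ge2\rho$, and on some circle of radius between $2\rho$ and $4\rho$. Also $\Phi^+\ls\mu(\rho)$ for $r\ge4\rho$.
\item[(c)] If $\e r^2\ls1$, then $|\Gamma|\ls\mu(\sqrt r)$ on $S_r$. In particular $|\psi\omega|\ls1$ there.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $p_1$ be the Wente potential of $u$. Subtract from $p-p_1$ the Newtonian potential of $-\Div(\varphi_{R_1}\mathcal R)$, which is $O(1/r)$. The remainder is harmonic for $r>2R_1$, vanishes at infinity, and has bounded oscillation on $S_{4R_1}$. Hence $|p-p_1|\ls1/r$ and $|p|\ls1$.

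Extend $u$ from $\{r_1<r<r_2\}$ to a field $\tilde u$ on $\R^2$ with $\|\nabla\tilde u\|_2^2\ls D(r_1,r_2)$, taking it constant near infinity if $r_2<\infty$. Its Wente potential $\tilde p$ is $O(D(r_1,r_2))$. In the annulus, $p_1-\tilde p$ is bounded and harmonic. It has no logarithmic term, because $\int_{B_r}\det\nabla u$ depends only on the trace of $u$ on $S_r$. Its oscillation on the smaller annulus is therefore $\ls1/K$.

(b) On the axis, $\partial_1\Phi=-\partial_2q-\mathcal R_1$. Kato's inequality for $q$ in $\Pi$ gives
\[
\int_{\rm axis}\varphi_\rho|\partial_2q|\le\int_\Pi|q|\,|\Delta\varphi_\rho+u\cdot\nabla\varphi_\rho|+\int_\Pi\varphi_\rho|f| .
\]
Choose also a circle in $A_{2\rho}$ on which the integral of $|\nabla\Phi|$ is at most its average. On this circle, and on the axis for $r\ge2\rho$,
\[
|\Phi|\ls\frac1\rho\int_{\rho<r<4\rho}\Big((|q|+|\omega|)(1+|u|)+|\nabla q|\Big)+\rho^{-2}.
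\]
By \eqref{Phi} and Lemma \ref{MP}, applied in each half-plane, $\Phi^+$ has the same bound outside the circle. With $\rho$ fixed this gives $|u|^2=2(\Phi-p)\ls1$. The right-hand side above is then $\ls\mu(\rho)$, by \eqref{vort}.

(c) Let $S_\rho$, with $\rho\simeq\sqrt r$, be the circle given by (b), and let $h=r^{-2/3}$. For $\lambda=C\mu(\sqrt r)$ we have $|\Gamma|\le\lambda$ on the axis outside $B_\rho$, and at the points of $S_\rho$ where $|q|\le h$. Put $G=(|\Gamma|-\lambda)^+\operatorname{sgn}\Gamma$, and let $Q$ be the truncation of $q$ at $\pm h$. Then $G$ has bounded support and $G\,dQ=0$ on $S_\rho$. Hence $\int_{|x|>\rho}\nabla G\cdot\nabla^\perp Q=0$. By \eqref{Gam}, on the set $E=\{|x|>\rho,\ |\Gamma|>\lambda,\ |q|<h\}$ this yields
\[
\|\nabla q\|_{2,E}\le\|\mathcal R\|_{2,E}\ls r^{-7/4}.
\]
On $\{r/2<|x|<2r\}$ we have $|q|<h$, by \eqref{vort}. So $\|\nabla G\|_2\ls r^{-3/4}$ on this annulus. Since $G$ vanishes on the axis, its means over discs of radius $r^{-2}$ centred on $S_r$ are $\ls r^{-3/4}(\log r)^{1/2}$. Since also $|\nabla G|\ls r$, we get $|G|\ls r^{-1/2}\ls\mu(\sqrt r)$ on $S_r$.
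\end{proof}

The next lemma uses only that $u=\nabla^\perp\psi$ with $\psi$ odd.

\begin{lemma}\label{kin}
Let $a\ne0$ and $A=\{\rho/4<r<4\rho\}$. Suppose that $|\psi\omega|\ls1$ in $A$, that $\|\nabla u\|_{2,A}\le\tau$, and that $|u-ae_1|\le\tau$ on the axis within $A$. If $\tau$ is small, then $|u-ae_1|\le C(a)\tau^{1/2}$ on $S_\rho$.
\end{lemma}

\begin{proof}
Let $x\in S_\rho$ have height $h>0$. If $h\le\rho/8$, use the half-disc of radius $2h$ centred at $(x_1,0)$. Otherwise use $A\cap\Pi$. By the Poincar\'e--Sobolev inequality, the $L^4$ mean of $u-ae_1$ on this set is $\ls\tau$. By Morrey's inequality, $|\psi-ax_2|\ls\tau h$ on it. Therefore $|\omega|\ls1/h$ on $B_{h/2}(x)$, and the $L^4$ mean of $h\omega$ on this disc is $\ls\tau^{1/2}$. The interior div--curl estimate gives the claim.
\end{proof}

\begin{lemma}\label{flux}
Let $\mathcal E(X)=\int\varphi_X(\omega^2+\e|u|^2)$. Then, for $K\ge8$,
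\begin{gather}
\mathcal E(X)=\int\omega\psi\,u\cdot\nabla\varphi_X+O\big(\|\omega\|_{2,A_X}+\e X^2+X^{-1}\big),\label{f1}\\
|u(KX,0)|^2\ls\mathcal E(X)+D(X,4X)^{1/2}+\e X^2+X^{-1/3}+K^{-1}.\label{f2}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{f1}, test $\cL\omega=-f$ with $\psi\varphi_X$ and use $u\cdot\nabla\psi=0$. For \eqref{f2}, note that $|\nabla u|^2=\omega^2-2\det\nabla u$. Integration by parts and Poincar\'e's inequality give $|\int\varphi_X\det\nabla u|\ls D(X,2X)$. Thus $D(2X,\infty)\ls\mathcal E(X)+D(X,2X)$. Now write $|u|^2=2\Phi-2p$ and use Lemma \ref{bern}(a),(b).
\end{proof}

\begin{lemma}\label{lim}
Every limit point $u_\infty$ of $\{u_n\}$ tends uniformly at infinity to a constant $ae_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{dec}, $u_n$ and $\Phi_n$ converge locally in $C^1$ for $r>R_1$, along a subsequence. So Lemma \ref{bern} holds for the limit, with $\e=0$; in (a) we let $n\to\infty$ first and $r_2\to\infty$ afterwards. For the limit, $\mu(\rho)\to0$ and $D(\rho,\infty)\to0$. Hence $p$ has a limit $p_0$ at infinity, and $|u_\infty|^2\to-2p_0$ along the axis.

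On the axis $u_\infty$ is parallel to $e_1$, so it has a limit on each half-axis. The two limits have a common value $ae_1$, by Poincar\'e's inequality on $A_\rho$. If $a\ne0$, apply Lemma \ref{kin}. If $a=0$, then $p_0=0$ and $|u_\infty|^2\le2\Phi^+-2p\to0$.
\end{proof}

\subsection{A Key Lemma on the Reynolds Stress}

The bound $|f|\ls r^{-9/2}$ limits the accuracy of any direct comparison argument for $\omega$. The next lemma removes this limitation.

\begin{lemma}\label{key}
Let $M>0$ be even in $x_2$, with $|\nabla M|\le c_0r^{-1/2}M$ for $r\ge R_1$ and $M\ge1/c_0$ on $S_{R_1}$. If $\omega\ge-M$ in $\Pi\setminus B_{R_1}$, then
\[
|f|\le C(c_0)\,r^{-4}\,(|\omega|+M).
\]
\end{lemma}

\begin{proof}
We shall find $\eta>0$ and $C_*$ such that, for every large $R_2$, the following holds. If $M\ge1$ for $r\le3R_2$, then
\begin{equation}\label{boot}
|f|\le\eta(|\omega|+M)\ \text{ for }r\ge R_2\quad\Longrightarrow\quad|f|\le C_*r^{-4}(|\omega|+M)\ \text{ for }r\ge R_2 .
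\end{equation}
This suffices. Fix $R_2$ with $C_*R_2^{-4}\le\eta/2$, and multiply $M$ by a constant so that $M\ge1$ for $r\le3R_2$. The hypothesis of \eqref{boot} holds with $M+\lambda$ in place of $M$ when $\lambda$ is large. If it holds with $M+\lambda$, the conclusion shows that it holds with $M+\lambda/2$. So we may let $\lambda\to0$. In particular, we may assume $\inf M>0$ while proving \eqref{boot}.

\emph{Step 1: Harnack's inequality.} Assume the hypothesis of \eqref{boot}, and put $h(x)=M(x)+\sup_{B_1(x)}|\omega|$. Then $(\cL+\vartheta)\omega=O(M)$ with $|\vartheta|\le\eta$. On a disc in $\Pi$, or a half-disc based on the axis, of bounded radius, $M$ is comparable to a constant. There $\omega$ differs by $O(M)$ from the nonnegative solution of the homogeneous equation with boundary values $\omega^+$. The interior and boundary Harnack inequalities give, for $r\ge2R_2$,
\begin{equation}\label{har}
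h(y)\ls h(x)\quad(|x-y|\le1),\qquad\quad \min(1,|x_2|)\,h(x)\ls|\omega(x)|+M(x).
\end{equation}

\emph{Step 2: $\lo{\zeta'}\ls r^{-2}h$ for $r\ge2R_2$.} The number $\Lambda=\sup_{r\ge2R_2}r^2\lo{\zeta'}/h$ is finite by \eqref{osc}. Suppose the claim fails. Then there are examples with $\eta\to0$, $R_2\to\infty$ and $\Lambda\to\infty$. Choose points $x_j$ at which the ratio exceeds $\Lambda/2$. By \eqref{osc}, $|x_j|\ge3R_2$.

Translate $x_j$ to the origin. Divide $\omega$ and $h$ by $h(x_j)$, and divide $\zeta'$ by $\lo{\zeta'}(x_j)$. By \eqref{har} the normalized functions are locally bounded. The drift converges to a bounded field with zero curl and divergence, that is, to a constant $c$. We may assume $\e\to\e_*$. By \eqref{osc} and \eqref{loc} with $\sigma=2$, the normalized source $g$ in \eqref{zp} is locally $O(\Lambda^{-1}+|x_j|^{-2})$ in $L^2$. Elliptic and parabolic compactness give limits with
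\[
(-\Delta+c\cdot\nabla+\e_*)\omega_*=0,\qquad(\partial_t-\Delta+c\cdot\nabla+\e_*)\zeta_*=0,
\]
where $\zeta_*\ne0$ has zero average and $\lo{\zeta_*}\le2h_*$.

There are two cases. Either $\pm\omega_*\ge-1$ in the whole plane, for one choice of sign. Or $\omega_*$ is odd about a line parallel to $c$ and $\omega_*\ge-1$ on one side of it. The function $e^{-c\cdot x/2}\omega_*$ solves $\Delta y=\lambda_0^2y$, where $\lambda_0=(|c|^2/4+\e_*)^{1/2}$. Consider its angular Fourier coefficient of order zero in the first case, and its first sine coefficient about a point of the line in the second. On circles of radius $R$ this coefficient is $O(Re^{\lambda_0R})$, and the part of the wrong sign contributes $O(e^{\lambda_0R})$. So the corresponding weighted mean of $e^{-c\cdot x/2}|\omega_*|$ is $O(Re^{\lambda_0R})$. By \eqref{har},
\[
h_*(x)\le C(1+|x|)^4e^{c\cdot x/2+\lambda_0|x|}.
\]

Let $\zeta_k$, $k\ne0$, be a Fourier coefficient of $\zeta_*$ in time. Then $y=e^{-c\cdot x/2}\zeta_k$ solves $\Delta y=\lambda_k^2y$, where $\lambda_k^2=\lambda_0^2+2\pi ik/T$ and $\operatorname{Re}\lambda_k>\lambda_0$. The mean of $y$ on the circle of radius $R$ about $x$ equals $y(x)I_0(\lambda_kR)$, with $I_0$ the modified Bessel function. This mean is $O(R^4e^{\lambda_0R})$, so $y(x)=0$. Thus $\zeta_*=0$, a contradiction.

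\emph{Step 3: conclusion.} Let $r\ge3R_2$. By Step 2 and \eqref{loc}, $|\nabla^j\zeta|\ls h$. So $g$ and its derivatives are $O(r^{-2}h)$ in $L^2_t$, and by \eqref{zp} the same is true of $\zeta'$ and its derivatives. Hence $|f|+|\nabla f|\ls r^{-4}h$. The function $f=-\cL\omega$ vanishes on the axis, so $|f|\ls r^{-4}\min(1,|x_2|)h$. Now \eqref{har} gives the conclusion of \eqref{boot}. For $R_2\le r\le3R_2$ it follows from $|f|\ls r^{-9/2}$ and $M\ge1$.
\end{proof}

\subsection{The Wake and the Sign of the Mean Vorticity}

To prove Theorem \ref{far}, we assume that $a\ne0$ in Lemma \ref{lim} and derive a contradiction. After a reflection in $x_1$ and a Navier--Stokes scaling, we may take $a=1$.

Fix $\rho_0$ such that $|u_\infty-e_1|\le1/200$ for $r\ge\rho_0$. Let $L=L_n$ be the largest radius such that
\begin{equation}\label{L}
|u-e_1|\le1/100\qquad\text{for }\rho_0\le r\le L .
\end{equation}
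Then $L<\infty$, $L\to\infty$, and \emph{equality holds at some point of $S_L$}. By \eqref{bd}, $\e L^2\ls1$. Put
\[
\cP=\{\rho_0<r<L\}\cap\Pi,\qquad \cK=\{x_1>r/3\},\qquad d=\big(r(1+r-x_1)\big)^{1/2},\qquad s=\psi/\sqrt{x_1}.
\]
Always $\sqrt r+|x_2|\ls d\ls r$, and $d\simeq r$ where $x_1\le r/2$. In $\cP\cap\cK$, for $x_1\ge\rho_0$, we have $\psi\simeq x_2$ and $d\simeq\sqrt{x_1}(1+s)$.

\begin{lemma}\label{bar}
Let $m=r^\alpha d^{-k}+\lambda r^{\alpha'}d^{-k'}$, where $1\le\alpha<k$, $1\le\alpha'<k'$ and $\lambda\ge0$. There is a band $\Sigma=\{x\in\cP\cap\cK:\ s_0\le s\le s_1\}$, with $0<s_0<s_1$ depending only on the exponents, for which the following holds. Let $|\vartheta|\ls r^{-4}$ and $X\le\infty$. Suppose that in $\cP\cap\{x_1<X\}$
\[
Y\ls1,\qquad(\cL+\vartheta)Y\ls m/r,\qquad Y\le0\text{ on the axis and on }S_L,\qquad Y\ls m\text{ on }\Sigma .
\]
Then $Y\ls m+e^{(x_1-X)/2}$, uniformly in $\lambda$.
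\end{lemma}

\begin{proof}
We may restrict to large $r$. There $\cL+\vartheta$ obeys the comparison principle, by Lemma \ref{MP}, and $e^{(x_1-X)/2}$ is a supersolution that controls the boundary $x_1=X$. We construct barriers for the first term of $m$. Those for the second term are added with the factor $\lambda$.

Where $r-2x_1$ exceeds a large constant, the function $B=(r-2x_1)^{\alpha-k}$ satisfies $\cL B\gtrsim B/(r-2x_1)$, by \eqref{L}. Comparison in this region gives the claim outside $\cK$.

In $\cK$ take $B=x_1^{\alpha-k/2}g(s)$, where $g$ is smooth and positive, $g=e^{-ks^2}$ near $0$, and $g=s^{-k}$ for $s\ge1$. Then $B\simeq r^\alpha d^{-k}$. Since $u\cdot\nabla\psi=0$ and $|\Delta\psi|\ls r^{-3/4+}$,
\[
\cL B=\e B-x_1^{\alpha-k/2-1}\Big[|u|^2g''+u_1\big(\tfrac12sg'+(\tfrac k2-\alpha)g\big)+O(x_1^{-1/5}g)\Big].
\]
For large $x_1$, the bracket is at most $-g/2$ if $s\le s_0$ is small or $s\ge s_1$ is large. Comparison on the two sides of $\Sigma$ completes the proof.
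\end{proof}

Apply the lemma to $\pm\omega$ minus the maximum of $|\omega|$ on $S_L$. By \eqref{vort} we obtain
\begin{equation}\label{w1}
|\omega|\ls r^{5/4+}d^{-4}+L^{-3/4+}\qquad(\rho_0\le r\le L).
\end{equation}
Consequently,
\begin{equation}\label{J}
\int_{|y|<L^{2/3}}\frac{|\omega(y)|}{|x-y|}\,dy\ls r^{-1/5}+L^{-1/13}.
\end{equation}
The field $u-\mathsf K*(\omega1_{\{r<L^{2/3}\}})$ is harmonic and bounded for $r\le L^{2/3}/2$. It is therefore constant, up to $o(1)$, for $r\le L^{1/2}$. Letting $n\to\infty$ at fixed $x$ and then $r\to\infty$, we see that the constant tends to $e_1$. Thus
\begin{equation}\label{neck}
u_n(x_n)\to e_1\qquad\text{whenever }|x_n|\to\infty\text{ and }|x_n|\le L^{1/2}.
\end{equation}
Moreover, \eqref{w1} and Lemma \ref{bern}(c) give, for every fixed $K$,
\begin{equation}\label{small}
\mu(L^{1/2})\ls L^{-1/20},\qquad|\Gamma|\le C_KL^{-1/20}\quad\text{for }L^{1/2}/4\le r\le KL .
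\end{equation}

From now on let $\ell=L^{1/5}$.

\begin{lemma}\label{jet}
We have $|\omega|\ls rd^{-4}$ for $\rho_0\le r\le\ell$. Given $0<s_0<s_1$, there are $c>0$ and $X_0$ such that, for large $n$,
\[
\omega\ge c/x_1\qquad\text{at the points of }\cK\text{ where }X_0\le x_1\le\ell\text{ and }s_0\le s\le s_1 .
\]
\end{lemma}

\begin{proof}
Let $N=N_n$ be the larger of $1$ and $\sup_{\cP}|\omega|/(r^{-1}+\ell^{-1})$. By Lemma \ref{bar},
\begin{equation}\label{w2}
|\omega|\ls N(r+r^2/\ell)\,d^{-4}+L^{-3/4+}.
\end{equation}
Let $X=X_n\to\infty$ with $X\le L^{3/10}$, and put $N'=N(1+X/\ell)$. In $\cK$, regard $Z_n=X\omega/N'$ as a function of $\sigma=x_1/X$ and $\eta=\psi/\sqrt X$. Then
\begin{equation}\label{Z}
|Z_n|\ls(\sigma+\sigma^2)(\sigma+\eta^2)^{-2}+o(1/X).
\end{equation}

\emph{Step 1: convergence.} Fix $\sigma_0>0$. By Caccioppoli's inequality and \eqref{w2}, the integral of $|\nabla_xZ_n|^2$ over $\cK\cap\{\sigma_0<\sigma<2\sigma_0\}$ is $O(X^{1/2})$. So on some vertical cross-section of this set, $\int|\nabla_xZ_n|^2dx_2=O(X^{-1/2})$. On this section $Z_n$ is equicontinuous in $\eta$, and we may assume that it converges uniformly.

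Given $\tau>0$, approximate the limit within $\tau$ by a smooth function with compact support. Let $H(\sigma,\eta)$ solve $H_\sigma=H_{\eta\eta}$ with this datum on the section. Between the section and $\sigma=1/\tau$, by \eqref{neck},
\[
\cL H=X^{-1}\big[(u_1-|u|^2)H_{\eta\eta}+o(1)\big]=o(1/X),\qquad \cL Z_n=o(1/X),\qquad\cL\sigma\ge1/(2X).
\]
On the sides of the cone, $Z_n$ and $H$ tend to zero. At $\sigma=1/\tau$ they are bounded independently of $\tau$. Comparison gives $|Z_n-H|\le C(\sigma_0)\tau\sigma$ for large $n$. Letting $\tau\to0$ and then $\sigma_0\to0$, we see that a subsequence of $Z_n$ converges locally uniformly in $\{\sigma>0\}$ to an odd solution $Z$ of the heat equation.

\emph{Step 2: the profile.} By \eqref{Z}, the moment $\mathsf m=\int_0^\infty\eta Z\,d\eta$ is finite and constant in $\sigma$. Also, as $\sigma\to0$, the Fourier transform of $Z$ at frequency $k$ tends to $-2ik\mathsf m$. Hence
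\begin{equation}\label{prof}
Z=\frac{\mathsf m}{2\sqrt\pi}\,\frac{\eta}{\sigma^{3/2}}\,e^{-\eta^2/4\sigma}.
\end{equation}
Changing variables in \eqref{f1} and using \eqref{w2}, we find $\mathcal E(X)/N'\to2\mathsf m$.

\emph{Step 3: $N$ is bounded.} Suppose $N\to\infty$, and take a point where the supremum is attained. By \eqref{vort}, its radius tends to infinity and is $\ls\ell^{4/3+}$, so it is less than $L^{3/10}$. By \eqref{w2}, the point lies in $\cK$ and has bounded $s$. Take $X$ to be its first coordinate. Then $Z\ne0$. But $\mathcal E(X)\ls1$ gives $\mathsf m=0$, which contradicts \eqref{prof}. The first claim now follows from \eqref{w2}, since $L^{-3/4+}\ls\ell^{-3}$.

\emph{Step 4: the sign.} Let $X\to\infty$ with $X\le\ell$. By \eqref{neck}, \eqref{w2} and the div--curl estimate, $D(X,4X)\to0$. By \eqref{f2} and \eqref{L}, $\liminf\mathcal E(X)\ge c>0$. So $\mathsf m$ has a positive lower bound that does not depend on the sequence. Since the sequence was arbitrary, \eqref{prof} gives the second claim.
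\end{proof}

\begin{lemma}\label{sign}
Let $M_\infty=\sup\{\omega^-(x):x\in\Pi,\ r\ge\ell/4\}$. Then $M_\infty\le C_kL^{-k}$ for every $k$.
\end{lemma}

\begin{proof}
Put $m_k=rd^{-k}$. We first show by induction that, for every $k\ge4$,
\begin{equation}\label{ind}
\omega^-\ls m_k+M_\infty\qquad\text{in }\Pi\setminus B_{R_1}.
\end{equation}
For $k=4$ this follows from Lemma \ref{jet}. Assume \eqref{ind}. Since $|\nabla m_k|\ls m_k/d$, Lemma \ref{key} applies with $M=C(m_k+M_\infty)$. It lets us write $f=\vartheta\omega+f_0$, where
\[
|\vartheta|\ls r^{-4},\qquad|f_0|\ls r^{-4}(m_k+M_\infty)\ls(m_{k+1}+M_\infty m_4)/r .
\]
Enlarge the inner radius of $\cP$ so that Lemma \ref{MP} applies to $\cL+\vartheta$. Let $z$ solve $(\cL+\vartheta)z=-f_0$ in $\cP$, with $z=\omega$ on the inner arc and $z=0$ on the rest of $\partial\cP$. Then $\omega-z$ solves the homogeneous equation, and Lemma \ref{MP} gives
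\[
|\omega-z|\ls L^{-3/4+},\qquad\omega-z\ge-CM_\infty .
\]
By Lemma \ref{jet}, $z>0$ on any fixed band $\Sigma$ for $X_0\le x_1\le\ell$. Lemma \ref{bar}, with $Y=-z$ and $X=\ell$, therefore gives
\[
z>-B\quad\text{for }r\le\ell/2,\qquad\text{where }B=C(m_{k+1}+M_\infty m_4).
\]
This proves \eqref{ind} for $k+1$.

We now use the same $z$ to estimate $M_\infty$. Define $\tilde z=\max\{z,-(1-\varphi_{\ell/8})B\}$ in $\cP$, and $\tilde z=0$ for $r\ge L$. Then $\tilde z=z$ for $r\le\ell/8$, and $\tilde z\ge0$ for $r\ge\ell/4$. The maximum of two subsolutions is a subsolution, and so is the extension of $z^+$ by zero across $S_L$. Hence
\[
(\cL+\vartheta)(\tilde z-\omega)\ls|f_0|\,1_{\{r>\ell/8\}}+(B/d)\,1_{A_{\ell/8}} .
\]
The function $\tilde z-\omega$ vanishes on the inner arc, on the axis and at infinity. Since $x_2\ls d$ and $\|m_4\|_{2,A_{\ell/8}}\ls\ell^{-1/4}$, Lemma \ref{MP} gives
\[
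M_\infty\le\sup(\tilde z-\omega)^+\ls\ell^{\,2-k/2}+\ell^{-1/4}M_\infty .
\]
For large $n$ the last term can be absorbed, and $k$ is arbitrary.
\end{proof}

\subsection{Exclusion of a Residual Current}

We now complete the proof of Theorem \ref{far}.

\medskip\noindent\textbf{Step 1: a distant annulus.} By Lemma \ref{sign}, there are integers $j=j_n\to\infty$ with $M_\infty\le L^{-10^{j+2}}$. One of the annuli $\{L^{10^i}<r<L^{10^{i+1}}\}$, $1\le i\le j$, has Dirichlet integral $\ls1/j$. So there are radii $\rho=\rho_n\ge L^{20}$ with
\begin{equation}\label{rho}
D(\rho^{1/2},\rho^5)\to0,\qquad M_\infty\le\rho^{-50}.
\end{equation}
Consider the region $\rho^{3/4}\le r\le\rho^{9/2}$. By Lemma \ref{bern} and \eqref{small}, the oscillation of $p$ there tends to zero, and so does $\Phi$ on the axis. As in Lemma \ref{lim}, it follows that $u\to be_1$ uniformly on the axis within this region, for some $b\in\R$.

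\medskip\noindent\textbf{Step 2: $b\ge0$.} Suppose $b<0$. The mean of $u$ on $A_{\rho^{9/2}/2}$ tends to $be_1$, so $\e\rho^9\ls1$ by \eqref{bd}. Lemmas \ref{bern}(c) and \ref{kin} give $u\to be_1$ uniformly for $\rho\le r\le\rho^4$. On this annulus, with $c=|b|/20$, the function $B=e^{c(3\rho-2x_1-r)}$ satisfies $\cL B\ge0$, and $B\ge1$ on $S_\rho$. By Lemma \ref{MP} and \eqref{vort},
\[
|\omega|\ls B+\rho^{-5/2}\qquad(\rho\le r\le\rho^4).
\]
Take $X=\rho^{9/8}$ in \eqref{f1}. The part of $A_X$ where $x_1\ge-r/3$ contributes $O(X^2\rho^{-5/2})=o(1)$ to the integral. On the rest of $A_X\cap\Pi$ we have $\psi\le0$ and $u\cdot\nabla\varphi_X\ge0$, so the contribution is at most $CX^2M_\infty=o(1)$. The integrand is even in $x_2$, and hence $\mathcal E(X)\to0$. Now \eqref{f2} gives $b^2\ls1/K$ for every $K$, a contradiction.

\medskip\noindent\textbf{Step 3: positivity of the stream function.} Let $G$ be the Green function of $B_\rho\cap\Pi$, so that $0\le G(x,y)\ls x_2/|x-y|$. As in the proof of Lemma \ref{kin}, $\psi=bx_2+o(\rho)$ on $S_\rho$. Hence in $B_{\rho/2}\cap\Pi$
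\[
\psi(x)=(b+o(1))x_2+\int G(x,y)\omega(y)\,dy .
\]
For $r\ge L^{1/2}/4$, the region $|y|<\ell$ contributes $o(x_2)$, by \eqref{J}. So does $\omega^-$ in the region $|y|>\ell$, by \eqref{rho}. Thus $\psi=\Psi+o(x_2)$ for $L^{1/2}/4\le r\le\rho/2$, where
\[
\Psi=bx_2+\int_{|y|>\ell}G(x,y)\,\omega^+(y)\,dy
\]
is nonnegative and superharmonic in $B_\rho\cap\Pi$. By \eqref{L}, $\Psi\gtrsim L$ on the disc with centre $(0,L/2)$ and radius $L/8$. Compare $\Psi$ with the harmonic measure of this disc in $B_{2KL}\cap\Pi$ and use Hopf's lemma. For every fixed $K$ and large $n$ we obtain
\begin{equation}\label{pos}
\psi\ge c_Kx_2\qquad\text{in }\mathcal G=\{L^{1/2}/4<r<KL\}\cap\Pi .
\end{equation}

\medskip\noindent\textbf{Step 4: the vorticity vanishes at scale $L$.} In $\mathcal G$ put $\Theta=q-\Gamma/\psi$. By \eqref{Gam},
\[
\nabla\Theta=\frac{\nabla^\perp q+\mathcal R}{\psi}+\frac{\Gamma\nabla\psi}{\psi^2}.
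\]
Suppose the disc $Q_x=B_{x_2/2}(x)$ lies in $\mathcal G$. We have $\|\nabla q\|_{2,\mathcal G}\ls L^{-1/4+}$, by \eqref{vort} and \eqref{bd}. Together with \eqref{small} and \eqref{pos}, this gives
\[
\|\nabla\Theta\|_{2,Q_x}+\sup_{Q_x}|\Gamma/\psi|\le C_KL^{-1/20}/x_2 .
\]
Let $K\ge8$ and $L^{1/2}\le|x|\le KL/4$. Join $Q_x$ to $Q_{(0,L)}$ by a chain of overlapping discs of this type. The chain goes vertically, with geometrically increasing heights, until it reaches height at least $L$, and then needs a bounded number of further steps. Let $\theta_n$ be the mean of $\Theta$ on $Q_{(0,L)}$. Summing Poincar\'e's inequality along the chain gives
\begin{equation}\label{whit}
\Big(\frac1{|Q_x|}\int_{Q_x}|q-\theta_n|^4\Big)^{1/4}\le C_KL^{-1/20}/x_2 .
\end{equation}

Along a subsequence, $\e L^2\to\e_0$, and $\psi(Lx)/L$ converges to some $\psi_0$ weakly in $W^{2,2}_{\rm loc}$. By \eqref{bd}, $\omega_0=-\Delta\psi_0\in L^2(\R^2)$ and $\e_0\nabla\psi_0\in L^2(\R^2)$. In $\Pi$ we have $\omega_0\ge0$ by Lemma \ref{sign}, and $\psi_0>0$ by \eqref{pos}. By \eqref{whit}, the function $\omega_0+\e_0\psi_0$ equals the constant $\lim L\theta_n$ in $\Pi$. It is square integrable on the strip $0<x_2<1$, so the constant is zero. Therefore
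\[
\omega_0=0,\qquad\e_0=0,\qquad L\theta_n\to0 .
\]
The bounded harmonic field $\nabla^\perp\psi_0$ is then a constant, which we call $u_0$.

\medskip\noindent\textbf{Step 5: the contradiction.} By \eqref{whit} and Step 4, for $L^{1/2}\le|y|\le2L$ the $L^4$ mean of $\omega$ on $Q_y$ is at most $CL^{-1/20}/y_2+o(1/L)$. We use this to estimate
\[
\int_{L^{1/2}<|y|<2L}\frac{|\omega(y)|}{|x-y|}\,dy .
\]
By H\"older's inequality on the discs $Q_y$, the layer $|y_2|\simeq h\ge1$ contributes at most
\[
C\big(L^{-1/20}+o(h/L)\big)\log(4L/h).
\]
By \eqref{vort}, the layer $|y_2|\le1$ contributes $O(L^{-1/3}\log L)$. Summing over dyadic $h$, we see that the integral tends to zero uniformly in $x$.

Together with \eqref{J}, this shows that $\mathsf K*(\omega1_{B_{2L}})\to0$ uniformly for $r\ge L^{1/2}$. The field $u-\mathsf K*(\omega1_{B_{2L}})$ is harmonic in $B_{2L}$ and tends to $u_0$ in mean square on $A_L$. It therefore tends to $u_0$ uniformly for $r\le L$. Consequently $u\to u_0$ uniformly for $L^{1/2}\le r\le L$. By \eqref{neck}, $u_0=e_1$. This contradicts the fact that equality holds in \eqref{L} at a point of $S_L$. Hence $a=0$, and Theorem \ref{far} is proved. \qed

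\subsection{Solutions of the Original Problem}

It remains to prove Theorem \ref{main}. Let $(\sv_n,\chi_n)$ be given by Lemma \ref{damp} with $\e=1/n$, and put
\[
U_n(x,t)=\sv_n(x-\chi_n(t),t).
\]
The displacements $\chi_n$ are uniformly bounded, so the body stays in a fixed disc. By \eqref{sym} and the estimates of Lemma \ref{damp}, the fields $U_n$ satisfy the hypotheses of Theorem \ref{far}.

We first bound the oscillation $\mathsf w=\sv_n-\ov{\sv_n}$. In the notation of Subsection 3.4,
\[
\sv_n(x,t)-u_n(x)=w_n(x+\chi_n,t)+\big(u_n(x+\chi_n)-u_n(x)\big).
\]
By \eqref{osc} and \eqref{bd}, this is bounded in $L^2(0,T;L^2(\R^2))$. Hence $\ov{\sv_n}-u_n$ is bounded in $L^2$, and $\mathsf w$ is bounded in $L^2(0,T;W^{1,2})$. Subtract from \eqref{W} its average and test with $\mathsf w$. This gives
\[
\frac12\frac d{dt}[\mathsf w,\mathsf w]\le-\big((\mathsf w-\xi_n)\cdot\nabla\ov{\sv_n},\mathsf w\big)+\big(\ov{(\mathsf w-\xi_n)\cdot\nabla\mathsf w},\mathsf w\big)+C(1+|F|)|\xi_n| .
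\]
By the embedding $W^{1,2}\subset L^4$, the right-hand side is bounded in $L^1(0,T)$. So $\mathsf w$ is bounded in $L^\infty(0,T;L^2)$.

The solenoidal field $\sv_n(\cdot,t)-u_n$ is therefore bounded in $L^2$, uniformly in $n$ and $t$. By \eqref{vort}, its curl is $O(r^{-3/4+})$. The div--curl estimate on discs of radius $r^{3/8}$ gives, for large $r$,
\begin{equation}\label{last}
|\sv_n(x,t)-u_n(x)|\ls r^{-1/3}.
\end{equation}

For every $\phi\in\mathcal C$, the function $t\mapsto[\mathsf w,\phi]$ is bounded in $W^{1,1}(0,T)$. For every $R$ and $\eta>0$, Rellich's theorem gives $C$ and $N$ such that
\[
\|\mathsf w\|_{2,B_R}\le\eta\|\mathsf w\|_{1,2}+C\sum_{j\le N}|[\mathsf w,\phi_j]| ,
\]
and the same inequality holds for differences. Hence, along a subsequence, $\sv_n\to\sv$ strongly in $L^2(0,T;L^2_{\rm loc})$, the gradients converge weakly in $L^2$, and $\chi_n\to\chi$ uniformly and weakly in $W^{1,2}(0,T)$.

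We can now pass to the limit in \eqref{W} and \eqref{est}, and in the bound for the oscillation. Finally, \eqref{last} gives $|\sv(x,t)-u_\infty(x)|\ls r^{-1/3}$, and $u_\infty$ tends uniformly to zero by Theorem \ref{far}. This is condition (iii), and the proof is complete. \qed

\begin{thebibliography}{99}
\bibitem{AD} D. Albritton, H. Dong, Regularity properties of passive scalars with rough divergence-free drifts, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2107.12511.
\bibitem{Am} C. J. Amick, On Leray's problem of steady Navier--Stokes flow past a body in the plane, \emph{Acta Math.} 161 (1988), 71--130.
\bibitem{Ba} G. K. Batchelor, On steady laminar flow with closed streamlines at large Reynolds number, \emph{J. Fluid Mech.} 1 (1956), 177--190.
\bibitem{BG} D. Bonheure, G. P. Galdi, Global weak solutions to a time-periodic body-liquid interaction problem, arXiv:2309.06602.
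\bibitem{BGP} D. Bonheure, G. P. Galdi, C. Patriarca, Forced oscillations of a spring-mounted body by a viscous liquid: rotational case, arXiv:2504.07716.
\bibitem{Ga} G. P. Galdi, On time-periodic flow of a viscous liquid past a moving cylinder, \emph{Arch. Ration. Mech. Anal.} 210 (2013), 451--498.
\bibitem{GW} D. Gilbarg, H. F. Weinberger, Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 5 (1978), 381--404.
\bibitem{GKR} J. Guillod, M. Korobkov, X. Ren, Existence and uniqueness for plane stationary Navier--Stokes flows with compactly supported force, \emph{Comm. Math. Phys.} 397 (2023), 729--762.
\bibitem{GuW} J. Guillod, P. Wittwer, Asymptotic behaviour of solutions to the stationary Navier--Stokes equations in two dimensional exterior domains with zero velocity at infinity, \emph{Math. Models Methods Appl. Sci.} 25 (2015), 229--253.
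\bibitem{KPR} M. Korobkov, K. Pileckas, R. Russo, On convergence of arbitrary $D$-solution of steady Navier--Stokes system in 2D exterior domains, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 385--407.
\bibitem{Le} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, \emph{J. Math. Pures Appl.} 12 (1933), 1--82.
\bibitem{MM} G. Mazzone, M. Mohebbi, On periodic motions of a harmonic oscillator interacting with incompressible fluids, arXiv:2312.08690.
\bibitem{PR} K. Pileckas, R. Russo, On the existence of vanishing at infinity symmetric solutions to the plane stationary exterior Navier--Stokes problem, \emph{Math. Ann.} 352 (2012), 643--658.
\bibitem{We} H. C. Wente, An existence theorem for surfaces of constant mean curvature, \emph{J. Math. Anal. Appl.} 26 (1969), 318--344.
\bibitem{Zh} G. Zhang, An energy criterion for far-field matching of Leray's steady plane flows, arXiv:2612.42065.
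\end{thebibliography}

\end{document}
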